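\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ulim}[1]{#1\text{-}\lim}

\begin{document}

\title[Closed embeddings of countably compact spaces]{Closed embeddings of countably compact spaces into countably compact groups and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle in ZFC the problem of whether every countably compact Tychonoff space is a closed subspace of a countably compact topological group, and the same problem for homogeneous spaces. We prove that:

$a)$ For each positive integer $n$, there is a separable space $X$ such that $X^n$ is countably compact and $X$ is not a closed subspace of any countably compact group.

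$b)$ If all finite powers of $X$ are countably compact and $|X|\leq 2^{\cc}$, then $X$ is a closed subspace of a countably compact Abelian group. This follows from a characterization of the spaces of size at most $2^{\cc}$ that admit such an embedding.

$c)$ Every countably compact space is a retract of a countably compact homogeneous space.
\end{abstract}

\maketitle

\section{Introduction}

All spaces, including topological groups, are Tychonoff and nonempty.

\subsection{Countable compactness in spaces and in groups}

In the early 1950s, Nov\'ak \cite{No53} and Terasaka \cite{Te52} found two countably compact spaces whose product is not pseudocompact. Frol\'\i k \cite{Fr67} obtained, for each $n$, a space $X$ with $X^n$ countably compact and $X^{n+1}$ not.

In 1966, Comfort and Ross \cite{CoRo66} proved that products of pseudocompact groups are pseudocompact. The corresponding problem for countably compact groups took much longer. Van Douwen \cite{vD80} gave a counterexample under Martin's Axiom in 1980. A ZFC counterexample came from the countably compact Boolean group without non-trivial convergent sequences of Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS21}, and Tomita \cite{To19} derived from their construction the group analogues of Frol\'\i k's examples.

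In 2026, Trianon Fraga and Rodrigues \cite{FR26} proved in ZFC that every torsion-free Abelian group of size $\cc$ has a countably compact group topology without non-trivial convergent sequences.

\subsection{The embedding problems}

The groups above are built from scratch. The shortest route to such examples would be to place a given space, such as the sum of Nov\'ak's two spaces, as a closed set in a countably compact group. For embedding problems of this kind we refer to \cite{CvM85}, \cite{CvM88} and Comfort's survey \cite{Co90}. For countable compactness, the two basic ones are the following.

\begin{question}\label{q.group}
Is every countably compact space a closed subspace of a countably compact topological group?
\end{question}

\begin{question}\label{q.hom}
Is every countably compact space a closed subspace, or even a retract, of a countably compact homogeneous space?
\end{question}

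A compact space is closed in a power of the circle. Comfort and van Mill \cite{CvM88} showed that every space is a closed subspace of a pseudocompact Abelian group. So Question \ref{q.group} has a positive answer for the properties on either side of countable compactness.

In 1983, Uspenski\u\i\ \cite{Us83} and Okromeshko \cite{Ok83} showed that every space is a retract of a homogeneous space. In 1985, Comfort and van Mill \cite{CvM85} proved that every \emph{compact} space is a retract of a countably compact homogeneous space. We know of no earlier answer to either question, even a consistent one.

\subsection{Answers in ZFC}

The answer to Question \ref{q.group} is negative. For each $n$, Theorem \ref{thm.no} gives a separable counterexample whose $n$-th power is countably compact. The obstruction comes from words of length $n+1$ in the points of the space.

We then show that, for Abelian groups and spaces of size at most $2^{\cc}$, words of bounded length are the only source of obstructions (Theorem \ref{thm.criterion}). In particular, such a space is closed in a countably compact Abelian group as soon as all its finite powers are countably compact (Theorem \ref{thm.yes}). The bound $2^{\cc}$ covers all separable spaces, so no fixed finite power can replace this hypothesis. We do not know whether the bound can be removed.

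The answer to Question \ref{q.hom} is positive, with no restriction on size. By Theorem \ref{thm.hom}, every space $X$ is a retract of a homogeneous space $Y$ such that $X$ and $Y$ have exactly the same countably compact powers.

\section{Spaces that are not closed in any countably compact group}

\begin{notation}
For an infinite $A\subseteq\omega$, let $A^*$ be the set of free ultrafilters on $\omega$ that contain $A$. For a sequence $f$ in a space $Z$, let $L(f)$ be the set of $p\in\omega^*$ such that $f$ has a $p$-limit in $Z$.
\end{notation}

The accumulation points of a sequence are its $p$-limits for $p\in\omega^*$. Hence $Z^\lambda$ is countably compact if and only if $\bigcap_{i<\lambda}L(f_i)\neq\emptyset$ for all sequences $f_i$ in $Z$. The first lemma is a variant of Nov\'ak's construction.

\begin{lemma}\label{lem.partition}
Let $2\leq N\leq\omega$. There is a partition $\{D_j:\,j<N\}$ of $\omega^*$ with the following property. For each $j<N$ and each finite family $(f_i)_{i<m}$ of one-to-one sequences in $\beta\omega$, there is $p\in\omega^*$ such that $\ulim{p}f_i\in D_j$ for all $i<m$.
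\end{lemma}

\begin{proof}
List the pairs $(j,(f_i)_{i<m})$ in type $2^{\cc}$. At each stage we assign finitely many points to one piece, so fewer than $2^{\cc}$ points are assigned before any given stage.

Consider the stage of $(j,(f_i)_{i<m})$. Choose an infinite $A\subseteq\omega$ such that every $f_i[A]$ is discrete. Disjoint subsets of a countable discrete subspace of $\beta\omega$ have disjoint closures, so $p\mapsto\ulim{p}f_i$ is one-to-one on $A^*$. Its values are not isolated, hence lie in $\omega^*$. As $|A^*|=2^{\cc}$, there is $p\in A^*$ for which none of the points $\ulim{p}f_i$ has been assigned. Assign them to $D_j$.

At the end, put the unassigned points of $\omega^*$ in $D_0$.
\end{proof}

\begin{theorem}\label{thm.no}
For each positive integer $n$ there is a separable zero-dimensional space $X$ such that $X^n$ is countably compact and $X$ is not homeomorphic to a closed subspace of any countably compact topological group.
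\end{theorem}

\begin{proof}
Apply Lemma \ref{lem.partition} with $N=n+1$ and let $X$ be the topological sum of the spaces $Y_j=(\beta\omega\setminus D_j)\times\{j\}$, for $j\leq n$.

Consider $n$ sequences in $X$. After passing to a common subsequence, each of them lies in one summand and is constant or one-to-one. Some summand $Y_j$ contains none of them. Take $p$ such that the first coordinates of the one-to-one sequences have their $p$-limits in $D_j$. Since $D_j\subseteq\beta\omega\setminus D_i$ for $i\neq j$, all $n$ sequences have $p$-limits in $X$. Thus $X^n$ is countably compact.

Suppose that $X$ is closed in a topological group $G$, not necessarily Abelian. Put $x_j(k)=(k,j)$ and
\[
g(k)=x_0(k)\,x_1(k)\cdots x_n(k)\qquad(k\in\omega).
\]
Assume that $g$ has a $p$-limit in $G$ for some $p\in\omega^*$, and let $j$ be such that $p\in D_j$. For $i\neq j$, the sequence $x_i$ has the $p$-limit $(p,i)$. Since
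\[
x_j(k)=\bigl(x_0(k)\cdots x_{j-1}(k)\bigr)^{-1}g(k)\bigl(x_{j+1}(k)\cdots x_n(k)\bigr)^{-1},
\]
the sequence $x_j$ also has a $p$-limit in $G$. This limit belongs to $Y_j$, which is closed in $G$. Its first coordinate must be $p$, contradicting $p\in D_j$. Hence $g$ has no accumulation point in $G$.
\end{proof}

\section{Closed subspaces of countably compact Abelian groups}

We will add new free generators to the group generated by a space and make them ultrafilter limits of suitably independent sequences. Characters are then extended to these generators by recursion, as for instance in \cite{To19}. To find enough characters we use the block method of \cite{HMRS21}, in the torsion-free form given in \cite{FR26}.

The new difficulty is that our characters have to be continuous on a given compact space. We obtain them as uniformly convergent series. For this, exact linear relations must be replaced by relations that hold up to a short word.

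\subsection{Characters that are small on a compact space}

\begin{notation}
Fix a compact space $K$ and put $\kappa=2^{\cc}$. Let $F$ be the free Abelian group whose basis consists of the points of $K$ and new elements $y_\alpha$, for $\alpha<\kappa$. For $C\subseteq\kappa$, let $F_C$ be the subgroup generated by $K\cup\{y_\alpha:\,\alpha\in C\}$. Thus $F_\emptyset=\Z^{(K)}$.

Put $\|a\|=\sum_{x\in K}|a(x)|$ if $a\in\Z^{(K)}$, and $\|a\|=\infty$ if $a\in F\setminus\Z^{(K)}$. Let $B_n=\{a\in F:\,\|a\|\leq n\}$.

For $t\in\T={\mathbb R}/\Z$, let $|t|$ be the distance from $t$ to $0$. A \emph{character} is a homomorphism $F\to\T$ whose restriction to $K$ is continuous.
\end{notation}

We have $\|a+b\|\leq\|a\|+\|b\|$, and $\|ca\|=|c|\,\|a\|$ for each nonzero integer $c$.

\begin{notation}
Let $(a_i)_{i\in S}$ be a finite family in $F$ and $Q$ a positive integer. A \emph{$Q$-relation} of the family is a vector $c\in\Z^S$ such that $|c_i|\leq Q$ for all $i$ and $\|\sum_{i\in S}c_ia_i\|\leq Q$. The family is \emph{$Q$-independent} if its only $Q$-relation is $0$.
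\end{notation}

The next lemma strengthens the uniform Kronecker lemma of \cite{FR26}, in the case of the group $F$, by a bound on $K$.

\begin{lemma}\label{lem.kronecker}
For $m\in\omega$ and $0<\varepsilon<1/2$ there is a positive integer $Q=Q(m,\varepsilon)$ with the following property. Let $|S|\leq m$, and let $a_i\in F$ and $t_i\in\T$, for $i\in S$, satisfy $\sum_ic_it_i=0$ for every $Q$-relation $c$ of $(a_i)_{i\in S}$. Then there is a character $\psi$ such that
\[
|\psi(x)|\leq\varepsilon\ \text{ for all }x\in K,\qquad
|\psi(a_i)-t_i|\leq\varepsilon\ \text{ for all }i\in S.
\]
\end{lemma}

\begin{proof}
Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Choose $l\geq1$ such that
\[
(2l+1)^m\cos^{2l}(\pi\varepsilon)<1/2.
\]
Let $\nu$ be the distribution of the sum of two independent variables that are uniform on $[-\varepsilon/2,\varepsilon/2]$. For each nonzero integer $k$,
\[
\hat\nu(k)=\int e(kt)\,d\nu(t)=\Bigl(\frac{\sin\pi k\varepsilon}{\pi k\varepsilon}\Bigr)^2.
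\]
These numbers lie in $[0,1)$ and tend to $0$ as $|k|\to\infty$, so their supremum is less than $1$. Also $\hat\nu(0)=1$. Put $\mu(a)=\prod_{x\in K}\hat\nu(a(x))$ for $a\in\Z^{(K)}$, and $\mu(a)=0$ for the other $a\in F$. An element of $\Z^{(K)}$ of norm greater than $r^2$ has more than $r$ nonzero coordinates, or a coordinate of absolute value greater than $r$. Therefore there is $Q\geq l$, depending only on $m$ and $\varepsilon$, such that
\begin{equation}\label{eq.small}
\|a\|>Q\quad\Longrightarrow\quad\mu(a)<\tfrac12(2l+1)^{-m}.
\end{equation}

Let $a_i$ and $t_i$ be as in the statement. Put $\gamma=4^{-l}\binom{2l}{l}$, so that $\gamma\geq1/(2l+1)$. For $u\in\T^S$ define
\[
\Phi(u)=\prod_{i\in S}\gamma^{-1}\cos^{2l}(\pi u_i)
=\sum_{c\in\{-l,\dots,l\}^S}b_c\,e\Bigl(\sum_ic_iu_i\Bigr).
\]
By the binomial theorem, $b_0=1$ and $0\leq b_c\leq1$. By the choice of $l$, we have $\Phi(u)<1/2$ whenever $|u_i|>\varepsilon$ for some $i$.

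Only finitely many basis elements occur in the $a_i$. Give them independent random real values, with distribution $\nu$ for points of $K$ and uniform on $[0,1]$ for the $y_\alpha$. Reducing modulo $1$, we get a random homomorphism $\psi$ into $\T$ from the group that they generate. For $a$ in this group, the expectation of $e(\psi(a))$ is $\mu(a)$. So the expectation of $\Phi((\psi(a_i)-t_i)_{i\in S})$ is
\[
\sum_c b_c\,e\Bigl(-\sum_ic_it_i\Bigr)\,\mu\Bigl(\sum_ic_ia_i\Bigr).
\]
The term with $c=0$ equals $1$. The terms in which $c$ is a $Q$-relation are nonnegative, by hypothesis. By \eqref{eq.small}, the sum of the other terms has absolute value less than $1/2$. Hence the expectation is greater than $1/2$, and some outcome satisfies $|\psi(a_i)-t_i|\leq\varepsilon$ for all $i$.

Extend the finitely many values that this outcome gives to points of $K$ to a continuous function $K\to[-\varepsilon,\varepsilon]$, and send the remaining $y_\alpha$ to $0$. This defines the required character.
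\end{proof}

The following is the bounded deletion lemma of \cite{FR26}, adapted to $Q$-relations. The argument is theirs.

\begin{lemma}\label{lem.deletion}
For positive integers $N$ and $Q$ there is a positive integer $R=R(N,Q)$ with the following property. If $(a_i)_{i\in I}$ is $R$-independent and $(b_s)_{s<N}$ is any family in $F$, then there is $J\subseteq I$ with $|I\setminus J|\leq N$ such that every $Q$-relation of the joint family $(a_i)_{i\in J}$, $(b_s)_{s<N}$ vanishes on $J$.
\end{lemma}

\begin{proof}
Any $N+1$ vectors in the finite set $\{-Q,\dots,Q\}^N$ have a non-trivial integer linear dependence. Choose $M$ so that its coefficients can always be taken of absolute value at most $M$, and put $R=(N+1)MQ$.

Let $J\subseteq I$ be maximal such that every $Q$-relation of the joint family vanishes on $J$; the empty set has this property. Suppose that $i_0,\dots,i_N$ are distinct elements of $I\setminus J$. For each $k\leq N$ there is a $Q$-relation $(c^k,d^k)$ of $(a_i)_{i\in J\cup\{i_k\}}$, $(b_s)_{s<N}$ with $c^k\neq0$. By the property of $J$, we have $c^k_{i_k}\neq0$. Extend $c^k$ to $I$ by zeros.

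Take integers $\lambda_k$, not all zero, with $|\lambda_k|\leq M$ and $\sum_k\lambda_kd^k=0$. The vector $c=\sum_k\lambda_kc^k$ is nonzero, because $c_{i_k}=\lambda_kc^k_{i_k}$. Its entries are bounded by $R$, and
\[
\Bigl\|\sum_ic_ia_i\Bigr\|
=\Bigl\|\sum_k\lambda_k\Bigl(\sum_ic^k_ia_i+\sum_sd^k_sb_s\Bigr)\Bigr\|\leq R.
\]
This contradicts $R$-independence.
\end{proof}

\subsection{Sequences that need new accumulation points}

\begin{notation}
Partition $\omega$ into consecutive intervals $I_j$ by the recursion
\[
N_j=j+1+\sum_{i<j}|I_i|,\qquad |I_j|=(j+1)N_j.
\]
Put $\varepsilon_j=2^{-j-3}$, $Q_j=Q(N_j+|I_j|,\varepsilon_j)$ and $R_j=R(N_j,Q_j)$. A sequence $f:\omega\to F$ is \emph{spread} if $(f(n))_{n\in I_j}$ is $R_j$-independent for every $j$.
\end{notation}

\begin{lemma}\label{lem.dichotomy}
Every sequence $g$ in $F$ has a spread subsequence, or a subsequence contained in $g(n_0)+B_r$ for some $n_0,r\in\omega$.
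\end{lemma}

\begin{proof}
Suppose that the second alternative fails. Given $a\in F$, $R\in\omega$ and a nonzero integer $c$, only finitely many $n$ satisfy $\|cg(n)+a\|\leq R$. Indeed, any two such indices $n,n_0$ satisfy $\|g(n)-g(n_0)\|\leq2R$.

Choose the terms of a subsequence $f$ one at a time. For $k\in I_j$, let $f(k)$ be a term of $g$ so late that
\[
\Bigl\|cf(k)+\sum_{i\in I_j,\ i<k}c_if(i)\Bigr\|>R_j
\]
for all integers $c,c_i$ with $0<|c|\leq R_j$ and $|c_i|\leq R_j$. Considering the last nonzero coefficient of a relation, we see that $f$ is spread.
\end{proof}

A point of $\omega^*$ is a weak $P$-point if it is not in the closure of any countable set of other points of $\omega^*$. Kunen \cite{Ku80} proved in ZFC that there are $2^{\cc}$ of them. They were used in \cite{TT22} to extend the construction of \cite{HMRS21} to size $2^{\cc}$, and they have the same role here.

\begin{lemma}\label{lem.ultrafilters}
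There are $p_\alpha\in\omega^*$, for $\alpha<\kappa$, with the following property. For each countable $C\subseteq\kappa$ there are pairwise disjoint sets $U_\alpha\subseteq\omega$, for $\alpha\in C$, such that $\bigcup_{j\in U_\alpha}J_j\in p_\alpha$ whenever $J_j\subseteq I_j$ and $|I_j\setminus J_j|\leq N_j$ for all $j\in U_\alpha$.
\end{lemma}

\begin{proof}
Let $q_\alpha$, for $\alpha<\kappa$, be distinct weak $P$-points. Fix $\alpha$ and consider all sets $\bigcup_{j\in U}J_j$ with $U\in q_\alpha$, $J_j\subseteq I_j$ and $|I_j\setminus J_j|\leq N_j$. Any $k$ of these sets have a common point in $I_j$ if $j\geq k$ and $j$ belongs to the $k$ corresponding sets $U$, since $kN_j<|I_j|$. So their finite intersections are infinite, and they all belong to some $p_\alpha\in\omega^*$.

If $C$ is countable, then $\{q_\alpha:\,\alpha\in C\}$ is a countable discrete subspace of $\omega^*$. Hence there are pairwise disjoint $U_\alpha\in q_\alpha$, for $\alpha\in C$.
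\end{proof}

Fix such ultrafilters $p_\alpha$.

\begin{proposition}\label{prop.characters}
For each $\alpha<\kappa$, let $f_\alpha$ be a spread sequence in $F_\alpha$. Let $\Gamma$ be the set of characters $\chi$ such that
\[
\chi(y_\alpha)=\ulim{p_\alpha}(\chi\circ f_\alpha)\qquad\text{for all }\alpha<\kappa.
\]
Then:

$A)$ each continuous map $K\to\T$ extends to a unique member of $\Gamma$;

$B)$ for each nonzero $w\in F$ there is $\chi\in\Gamma$ with $\chi(w)\neq0$.
\end{proposition}

\begin{proof}
Since $\T$ is compact and $f_\alpha$ involves only $K$ and the $y_\beta$ with $\beta<\alpha$, the displayed formula defines $\chi(y_\alpha)$ by recursion. This gives $A)$.

Let $w\neq0$. Choose a countable $C\subseteq\kappa$ such that $w\in F_C$ and $f_\alpha$ takes its values in $F_C$ for every $\alpha\in C$. Take $U_\alpha$, for $\alpha\in C$, from Lemma \ref{lem.ultrafilters}. Enumerate $\{w\}\cup\{y_\alpha:\,\alpha\in C\}$ as $(w_j)_{j\in\omega}$, with $w_0=w$ and repetitions allowed. For $n\in I_j$, put $a_n=f_\alpha(n)$ if $j\in U_\alpha$, and $a_n=0$ if $j$ is in no $U_\alpha$. Let $P_j$ be the family consisting of $w_0,\dots,w_j$ and the $a_n$ with $n\in\bigcup_{i<j}I_i$. It has $N_j$ terms.

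There is a character $\chi_0$ with $\chi_0(w)=1/2$, because the values of a character on finitely many basis elements can be prescribed freely. We define characters $\chi_{j+1}=\chi_j+\psi_j$, and sets $J_j\subseteq I_j$ for $j\in\bigcup_{\alpha\in C}U_\alpha$, such that:

\smallskip
$1)$ $|\psi_j(a)|\leq\varepsilon_j$ if $a\in K$ or $a$ is a term of $P_j$;

$2)$ $|I_j\setminus J_j|\leq N_j$;

$3)$ $|\chi_{j+1}(a_n)-\chi_j(y_\alpha)|\leq\varepsilon_j$ if $j\in U_\alpha$ and $n\in J_j$.
\smallskip

If $j$ is in no $U_\alpha$, let $\psi_j=0$. Suppose that $j\in U_\alpha$. The family $(a_n)_{n\in I_j}$ is $R_j$-independent. Lemma \ref{lem.deletion} gives $J_j$ satisfying $2)$ such that every $Q_j$-relation of the joint family $(a_n)_{n\in J_j}$, $P_j$ vanishes on $J_j$. Assign the target $\chi_j(y_\alpha)-\chi_j(a_n)$ to each $n\in J_j$, and the target $0$ to each term of $P_j$. Every $Q_j$-relation annihilates these targets, so Lemma \ref{lem.kronecker} gives $\psi_j$ satisfying $1)$ and $3)$.

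By $1)$, the characters $\chi_j$ converge uniformly on $K$, and they converge at $y_\alpha$ for each $\alpha\in C$. Hence they converge pointwise on $F_C$ to a homomorphism $\chi'$ that is continuous on $K$. Moreover, $|\chi'(w)-1/2|\leq\sum_j\varepsilon_j=1/4$, so $\chi'(w)\neq0$.

Fix $\alpha\in C$. Let $j\in U_\alpha$ be so large that $y_\alpha$ occurs in $P_j$, and let $n\in J_j$. Then $a_n=f_\alpha(n)$ occurs in $P_i$ for all $i>j$. By $1)$ and $3)$,
\[
|\chi'(f_\alpha(n))-\chi'(y_\alpha)|
\leq\sum_{i>j}\varepsilon_i+\varepsilon_j+\sum_{i\geq j}\varepsilon_i=4\varepsilon_j.
\]
Thus $\chi'\circ f_\alpha$ converges to $\chi'(y_\alpha)$ along $\bigcup_{j\in U_\alpha}J_j$, and this set belongs to $p_\alpha$ by $2)$.

Let $\chi\in\Gamma$ extend $\chi'|_K$. By induction on $\alpha\in C$ we get $\chi(y_\alpha)=\chi'(y_\alpha)$, since $f_\alpha$ takes its values in $F_{C\cap\alpha}$. Therefore $\chi(w)=\chi'(w)\neq0$.
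\end{proof}

\subsection{The embedding theorems}

Give $\Z^{(K)}$ the group topology generated by the homomorphisms into $\T$ that are continuous on $K$. This topology is Hausdorff, so it induces on the compact space $K$ its original topology. The maps $(x_i)_{i<m}\mapsto\sum_{i<m}\pm x_i$, for $m\leq n$, present $B_n$ as a continuous image, hence a quotient, of a finite sum of powers of $K$. Thus $B_n$ is compact, and every homomorphism from $\Z^{(K)}$ to a topological group that is continuous on $K$ is continuous on $B_n$.

\begin{theorem}\label{thm.criterion}
Let $X$ be a space with $|X|\leq2^{\cc}$ and let $K=\beta X$. The following are equivalent:

$a)$ $X$ is a closed subspace of a countably compact Abelian group;

$b)$ there is a subgroup $H$ of $\Z^{(K)}$ such that $H\cap K=X$ and $H\cap B_n$ is countably compact for every $n\in\omega$;

$c)$ $X$ is a closed subspace of a countably compact group that is algebraically the free Abelian group of size $2^{\cc}$.
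\end{theorem}

\begin{proof}
Clearly $c)$ implies $a)$.

Assume that $X$ is closed in a countably compact Abelian group $G$. Pseudocompact groups are precompact \cite{CoRo66}, so $G$ is a subgroup of a compact Abelian group $\widetilde G$. Extend the inclusion of $X$ to a continuous map $K\to\widetilde G$, and then to a homomorphism $h:\Z^{(K)}\to\widetilde G$. Put $H=h^{-1}[G]$.

The set $h[K]$ is the closure of $X$ in $\widetilde G$, so $h[K]\cap G=X$. A map between compactifications of $X$ that fixes $X$ pointwise sends remainder to remainder. Therefore $H\cap K=X$. Given a sequence $f$ in $H\cap B_n$, choose $p\in\omega^*$ such that $h\circ f$ has a $p$-limit in $G$. The $p$-limit of $f$ in the compact set $B_n$ then belongs to $H$. This proves $b)$.

Now assume $b)$. We may suppose that $|H|\leq\kappa$. To see this, start with the subgroup $\Z^{(X)}$. For each $n$ and each sequence of elements of $B_n$ in the current subgroup, adjoin an accumulation point from $H\cap B_n$. Repeating this $\omega_1$ times gives a subgroup that satisfies $b)$ and has size at most $\kappa^\omega=\kappa$.

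Let $G$ be the subgroup of $F$ generated by $H$ and all the $y_\alpha$. It is free Abelian of size $\kappa$, and $G\cap\Z^{(K)}=H$. For $x\in X$, Lemma \ref{lem.dichotomy} shows that $(nx)_{n\in\omega}$ has a spread subsequence $f^*$. List the spread sequences in $G$ as $(g_\alpha)_{\alpha<\kappa}$, each one $\kappa$ times. Put $f_\alpha=g_\alpha$ if $g_\alpha$ takes its values in $F_\alpha$, and $f_\alpha=f^*$ otherwise. Since $\kappa$ has uncountable cofinality, every spread sequence in $G$ equals some $f_\alpha$.

Give $F$ the group topology generated by the set $\Gamma$ of Proposition \ref{prop.characters}. It is Hausdorff by $B)$, and by $A)$ it induces the topology already defined on $\Z^{(K)}$. So $K$ is a compact, hence closed, subspace of $F$, and $X=G\cap K$ is closed in $G$.

Let $g$ be a sequence in $G$ and apply Lemma \ref{lem.dichotomy}. A subsequence contained in $g(n_0)+B_r$ lies in the countably compact set $g(n_0)+(H\cap B_r)\subseteq G$. A spread subsequence is some $f_\alpha$, and it has $y_\alpha\in G$ as its $p_\alpha$-limit. In both cases $g$ has an accumulation point in $G$. This proves $c)$.
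\end{proof}

\begin{theorem}\label{thm.yes}
If $|X|\leq2^{\cc}$ and $X^n$ is countably compact for every $n\in\omega$, then $X$ is a closed subspace of a countably compact Abelian group.
\end{theorem}

\begin{proof}
Take $H=\Z^{(X)}$ in Theorem \ref{thm.criterion}. Each $H\cap B_n$ is a finite union of continuous images of finite powers of $X$.
\end{proof}

Sequentially compact spaces and countably compact $k$-spaces have countably compact finite powers \cite[Section 3.10]{En89}, so the theorem applies to all such spaces of size at most $2^{\cc}$. It also shows that the obstruction in Theorem \ref{thm.no} disappears when the partition is infinite.

\begin{example}
Let $\{D_j:\,j<\omega\}$ be as in Lemma \ref{lem.partition}, and let
\[
X=\bigl(\beta\omega\times(\omega+1)\bigr)\setminus\bigcup_{j<\omega}(D_j\times\{j\}).
\]
Then $X$ is a closed subspace of a countably compact Abelian group, although $X^\omega$ is not countably compact.
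\end{example}

\begin{proof}
If $p\in D_j$, then $((k,j))_{k\in\omega}$ has no $p$-limit in $X$. So $X^\omega$ is not countably compact.

Given finitely many sequences in $X$, pass to a common subsequence on which each second coordinate converges to $\omega$ or is a constant $j<\omega$. Sequences of the first kind have $p$-limits in $X$ for every $p$. Those of the second kind are treated as in Theorem \ref{thm.no}. Hence all finite powers of $X$ are countably compact, and Theorem \ref{thm.yes} applies.
\end{proof}

\section{Retracts of countably compact homogeneous spaces}

The proof of Theorem \ref{thm.no} uses multiplication to combine several sequences of $X$ into one. We now build a homogeneous space in which, after passing to a subsequence, each sequence depends on only one sequence of $X$.

We attach copies of $X$ along a tree, an idea that goes back to Okromeshko \cite{Ok83}, and add the ends of the tree to supply limits. Since this introduces points of a new kind, we repeat the step $\omega_1$ times. The bonding maps behave like Fedorchuk's resolutions \cite{Fe06}, and this preserves countable compactness at limit stages.

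\subsection{Comparing the sequences of two spaces}

\begin{notation}
For spaces $Z$ and $X$, write $Z\preceq X$ if every sequence $z$ in $Z$ satisfies both of the following:

$I)$ there are sequences $x_k$ in $X$, for $k\in\omega$, with $\bigcap_kL(x_k)\subseteq L(z)$;

$II)$ for each infinite $A\subseteq\omega$ there are an infinite $B\subseteq A$ and a sequence $x$ in $X$ with $B^*\cap L(x)\subseteq L(z)$.

A sequence is \emph{$p$-constant} if it is constant on a member of $p$.
\end{notation}

It is immediate that $\preceq$ is reflexive and transitive.

\begin{lemma}\label{lem.powers}
If $Z\preceq X$, $\lambda$ is a cardinal and $X^\lambda$ is countably compact, then $Z^\lambda$ is countably compact.
\end{lemma}

\begin{proof}
Let $z_i$, for $i<\lambda$, be sequences in $Z$. If $\lambda$ is infinite, apply $I)$ to each of them. The resulting $\lambda$ sequences in $X$ have limits along a common $p$, and then $p\in\bigcap_iL(z_i)$.

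If $\lambda$ is finite, successive applications of $II)$ give one infinite set $B$ and sequences $x_i$ with $B^*\cap L(x_i)\subseteq L(z_i)$ for all $i<\lambda$. The sequence $((x_i(n))_{i<\lambda})_{n\in B}$ has an accumulation point, so $B^*\cap\bigcap_iL(x_i)\neq\emptyset$.
\end{proof}

\subsection{A tree of copies of a space}

A \emph{word} over $X$ is a sequence of points of $X$, of length at most $\omega$, in which consecutive letters are distinct. The finite words form the group generated by $X$ with relations $x^2=1$. This group acts on all words by concatenation on the left followed by cancellation. Write $u\sqsubseteq w$ if $u$ is an initial segment of $w$.

\begin{notation}
Let $E$ be the subgroup of finite words of even length, and let $T(X)$ be the set of words whose length is odd or infinite. For $u\in E$ and $w\in T(X)$, let $\pi_u(w)$ be the first letter of $u^{-1}w$. Give $T(X)$ the topology generated by the maps $\pi_u:T(X)\to X$. Identify $X$ with the set of words of length one, and put $r=\pi_\emptyset$.
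\end{notation}

Explicitly,
\begin{equation}\label{eq.projection}
\pi_u(w)=
\begin{cases}
\text{the letter of $w$ that follows $u$},&\text{if }u\sqsubseteq w,\\
\text{the last letter of $u$},&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem.tree}
The space $T(X)$ embeds in a power of $X$ and contains $X$ as a subspace, and $r$ is a retraction onto $X$. Moreover:

$a)$ for all $x,y\in X$, some homeomorphism of $T(X)$ sends $x$ to $y$;

$b)$ each homeomorphism $h$ of $X$ extends to a homeomorphism $T(h)$ of $T(X)$ with $r\circ T(h)=h\circ r$;

$c)$ if $z$ is a sequence in $T(X)$, $p\in\omega^*$, and $r\circ z$ is not $p$-constant and has $p$-limit $x$, then $z$ has $p$-limit $x$;

$d)$ $T(X)\preceq X$.
\end{lemma}

\begin{proof}
Let $w\neq w'$ in $T(X)$ and let $v$ be their longest common initial segment. If $v\in E$, then $\pi_v(w)\neq\pi_v(w')$. Otherwise we may assume that $u=vx\sqsubseteq w$, where $x$ is the letter that follows $v$ in $w$. Then $u\in E$ and $\pi_u(w')=x\neq\pi_u(w)$. So the maps $\pi_u$ embed $T(X)$ in $X^E$. On $X$, the map $r$ is the identity and the other $\pi_u$ are constant. This proves the first sentence.

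$a)$ For $v\in E$ we have $\pi_u(vw)=\pi_{v^{-1}u}(w)$, so $E$ acts on $T(X)$ by homeomorphisms. The element $yx$ sends $x$ to $y$.

$b)$ Let $T(h)$ apply $h$ to every letter. If $u'$ is obtained from $u\in E$ in the same way, then $\pi_{u'}\circ T(h)=h\circ\pi_u$. So $T(h)$ is continuous, and so is its inverse $T(h^{-1})$. The case $u=\emptyset$ gives $r\circ T(h)=h\circ r$.

$c)$ Let $u\in E$ be nonempty. The sequence $r\circ z$ is constant on $\{n:\,u\sqsubseteq z(n)\}$, so this set is not in $p$. Off this set, $\pi_u(z(n))=\pi_u(x)$ by \eqref{eq.projection}. The coordinate $u=\emptyset$ is covered by the hypothesis.

$d)$ Let $z$ be a sequence in $T(X)$ and $p\in\omega^*$. We first prove:

\smallskip
$i)$ if some $\pi_u\circ z$ has a $p$-limit and is not $p$-constant, then $p\in L(z)$;

$ii)$ if $\pi_u\circ z$ is $p$-constant for all $u\in E$, then $p\in L(z)$.
\smallskip

For $i)$, apply $c)$ to the sequence $(u^{-1}z(n))_n$ and translate back by $u$.

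For $ii)$, the finite words $s$ with $\{n:\,s\sqsubseteq z(n)\}\in p$ form a chain closed under initial segments. Let $v$ be their union. If $v$ were in $E$, then the $p$-constant value of $\pi_v\circ z$ would extend $v$ to a longer member of the chain. Hence $v\in T(X)$. Let $u\in E$. If $u\sqsubseteq v$, then $u$ followed by the next letter of $v$ is in the chain. If $u\not\sqsubseteq v$, then $\{n:\,u\not\sqsubseteq z(n)\}\in p$. In both cases, \eqref{eq.projection} shows that $\pi_u(z(n))=\pi_u(v)$ on a member of $p$. So $v$ is the $p$-limit of $z$.

Now $i)$ and $ii)$ give $\bigcap_{u\in E}L(\pi_u\circ z)\subseteq L(z)$. The sequence $\pi_u\circ z$ is constant unless $u$ is an initial segment of a term of $z$, and there are only countably many such $u$. This proves $I)$.

Let $A\subseteq\omega$ be infinite. If some $\pi_u\circ z$ has infinite range on $A$, choose an infinite $B\subseteq A$ on which it is one-to-one. Then $B^*\cap L(\pi_u\circ z)\subseteq L(z)$ by $i)$. Otherwise $A^*\subseteq L(z)$ by $ii)$. This proves $II)$.
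\end{proof}

\subsection{The iteration}

We define an increasing chain of spaces $X_\alpha$, for $\alpha\leq\omega_1$, and retractions $r^\alpha_\beta:X_\alpha\to X_\beta$ with $r^\beta_\gamma\circ r^\alpha_\beta=r^\alpha_\gamma$ for $\gamma\leq\beta\leq\alpha$.

Put $X_0=X$ and $X_{\alpha+1}=T(X_\alpha)$, and let $r^{\alpha+1}_\alpha$ be the retraction of Lemma \ref{lem.tree}. For limit $\alpha$, let $X_\alpha$ be the inverse limit of the earlier spaces, and let the $r^\alpha_\beta$ be the projections. We identify $x\in X_\beta$ with the thread whose coordinates are all equal to $x$ from $\beta$ on. This map is continuous and has $r^\alpha_\beta$ as a left inverse, so it is an embedding. These identifications agree with the earlier inclusions.

\begin{proposition}\label{prop.iteration}
Let $\alpha<\omega_1$.

$A)$ If $\beta\leq\alpha$, $z$ is a sequence in $X_\alpha$, $p\in\omega^*$, and $r^\alpha_\beta\circ z$ is not $p$-constant and has $p$-limit $x$, then $z$ has $p$-limit $x$.

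$B)$ $X_\alpha\preceq X$.
\end{proposition}

\begin{proof}
We prove $A)$ by induction on $\alpha\geq\beta$. The case $\alpha=\beta$ is trivial. For $\beta\leq\gamma<\alpha$, the sequence $r^\alpha_\gamma\circ z$ is not $p$-constant, and by the inductive hypothesis it has $p$-limit $x$. If $\alpha=\gamma+1$, apply Lemma \ref{lem.tree}~$c)$. If $\alpha$ is a limit, then $z$ has $p$-limit $x$ by the definition of the inverse limit topology.

We also prove $B)$ by induction. The successor step follows from Lemma \ref{lem.tree}~$d)$ and transitivity. Let $\alpha$ be a limit, let $z$ be a sequence in $X_\alpha$, and put $z_\beta=r^\alpha_\beta\circ z$. An inverse limit is closed in the product, so
\[
L(z)=\bigcap_{\beta<\alpha}L(z_\beta).
\]
Since $\alpha$ is countable, $I)$ follows from the inductive hypothesis.

Let $A\subseteq\omega$ be infinite. If every $z_\beta$ has finite range on $A$, then $A^*\subseteq L(z)$. Otherwise some $z_\beta$ is one-to-one on an infinite $A'\subseteq A$, and $A)$ gives $(A')^*\cap L(z_\beta)\subseteq L(z)$. Applying $II)$ to $z_\beta$ and $A'$, we obtain $II)$ for $z$ and $A$.
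\end{proof}

\begin{theorem}\label{thm.hom}
Every space $X$ is a retract of a homogeneous space $Y$ that embeds in a power of $X$ and is such that, for every cardinal $\lambda$, $Y^\lambda$ is countably compact if and only if $X^\lambda$ is. In particular, every countably compact space is a retract of a countably compact homogeneous space.
\end{theorem}

\begin{proof}
Let $Y$ be the subspace $\bigcup_{\alpha<\omega_1}X_\alpha$ of $X_{\omega_1}$. By induction, each $X_\alpha$ with $\alpha\leq\omega_1$ embeds in a power of $X$, and hence so does $Y$. The map $r^{\omega_1}_0$ retracts $Y$ onto $X$, so $X^\lambda$ is countably compact whenever $Y^\lambda$ is. Every sequence in $Y$ lies in some $X_\alpha$ with $\alpha<\omega_1$. Thus $Y\preceq X$ by Proposition \ref{prop.iteration}, and Lemma \ref{lem.powers} gives the converse.

Let $x,y\in Y$, say $x,y\in X_\beta$ with $\beta<\omega_1$. By Lemma \ref{lem.tree}~$a)$, there is a homeomorphism $h_{\beta+1}$ of $X_{\beta+1}$ that sends $x$ to $y$. We define homeomorphisms $h_\alpha$ of $X_\alpha$, for $\beta<\alpha\leq\omega_1$, such that
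\[
h_\alpha|_{X_\gamma}=h_\gamma\quad\text{and}\quad
r^\alpha_\gamma\circ h_\alpha=h_\gamma\circ r^\alpha_\gamma
\qquad(\beta<\gamma\leq\alpha).
\]
At successors put $h_{\alpha+1}=T(h_\alpha)$. At a limit $\alpha$, the earlier homeomorphisms commute with the bonding maps, so they induce a homeomorphism $h_\alpha$ of the inverse limit. It sends the thread that is eventually equal to $a\in X_\gamma$ to the thread that is eventually equal to $h_\gamma(a)$. Hence it extends $h_\gamma$.

The map $h_{\omega_1}$ sends $X_\alpha$ onto itself whenever $\beta<\alpha<\omega_1$. So it restricts to a homeomorphism of $Y$ that sends $x$ to $y$.
\end{proof}

\begin{example}
For each positive integer $n$ there is a zero-dimensional homogeneous space $Y$ such that $Y^n$ is countably compact and $Y$ is not a closed subspace of any countably compact group.
\end{example}

\begin{proof}
Apply Theorem \ref{thm.hom} to the space $X$ of Theorem \ref{thm.no}. Being a retract, $X$ is closed in $Y$.
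\end{proof}

\section{Questions and Remarks}

The bound on $|X|$ in Theorem \ref{thm.criterion} is used only in the implication from $b)$ to $c)$, where each spread sequence receives its own weak $P$-point.

\begin{question}
Do Theorem \ref{thm.yes} and the equivalence of $a)$ and $b)$ in Theorem \ref{thm.criterion} hold for spaces of arbitrary size?
\end{question}

Our proof chooses ultrafilters in one way for sequences of bounded length and in another way for spread sequences. For this reason it does not control the square of the group.

\begin{question}
Can the group in Theorem \ref{thm.yes} be chosen with all finite powers countably compact?
\end{question}

The spaces in Theorem \ref{thm.no} have size $2^{\cc}$, and they fail to embed as closed sets in Abelian and non-Abelian countably compact groups for the same reason.

\begin{question}
$a)$ Is there a counterexample to Question \ref{q.group} of size $\cc$?

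$b)$ Is every closed subspace of a countably compact group homeomorphic to a closed subspace of a countably compact Abelian group?
\end{question}

\begin{thebibliography}{99}

\bibitem{Co90} W. W. Comfort, \emph{Problems on topological groups and other homogeneous spaces}, in: Open Problems in Topology (J. van Mill and G. M. Reed, eds.), North-Holland, Amsterdam, 1990.

\bibitem{CvM85} W. W. Comfort and J. van Mill, \emph{On the product of homogeneous spaces}, Topology Appl. \textbf{21} (1985), 297--308.

\bibitem{CvM88} W. W. Comfort and J. van Mill, \emph{On the existence of free topological groups}, Topology Appl. \textbf{29} (1988), 245--265.

\bibitem{CoRo66} W. W. Comfort and K. A. Ross, \emph{Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. \textbf{16} (1966), 483--496.

\bibitem{vD80} E. K. van Douwen, \emph{The product of two countably compact topological groups}, Trans. Amer. Math. Soc. \textbf{262} (1980), 417--427.

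\bibitem{En89} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Fe06} V. V. Fedorchuk, \emph{Fully closed mappings and their applications}, J. Math. Sci. \textbf{136} (2006), 4201--4292.

\bibitem{Fr67} Z. Frol\'\i k, \emph{Sums of ultrafilters}, Bull. Amer. Math. Soc. \textbf{73} (1967), 87--91.

\bibitem{HMRS21} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'\i a and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

\bibitem{Ku80} K. Kunen, \emph{Weak $P$-points in ${\mathbb N}^*$}, in: Topology, Vol. II, Colloq. Math. Soc. J\'anos Bolyai \textbf{23}, North-Holland, Amsterdam, 1980, 741--749.

\bibitem{No53} J. Nov\'ak, \emph{On the Cartesian product of two compact spaces}, Fund. Math. \textbf{40} (1953), 106--112.

\bibitem{Ok83} N. G. Okromeshko, \emph{On retractions of homogeneous spaces}, Dokl. Akad. Nauk SSSR \textbf{268} (1983), 548--551.

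\bibitem{Te52} H. Terasaka, \emph{On Cartesian product of compact spaces}, Osaka Math. J. \textbf{4} (1952), 11--15.

\bibitem{To19} A. H. Tomita, \emph{A van Douwen-like ZFC theorem for small powers of countably compact groups without non-trivial convergent sequences}, Topology Appl. \textbf{259} (2019), 347--364.

\bibitem{TT22} A. H. Tomita and J. Trianon-Fraga, \emph{Some pseudocompact-like properties in certain topological groups}, Topology Appl. \textbf{314} (2022), 108111.

\bibitem{FR26} J. Trianon Fraga and V. de O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, preprint, 2026, arXiv:2608.17317.

\bibitem{Us83} V. V. Uspenski\u\i, \emph{For any $X$, the product $X\times Y$ is homogeneous for some $Y$}, Proc. Amer. Math. Soc. \textbf{87} (1983), 187--188.

\end{thebibliography}

\end{document}
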